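\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ub}{\mathbb U}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Rc}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The values of the generalized intersection exponents}
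\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all $\kappa\in(0,4]$, we estimate up to constants the partition function of any number of mutually avoiding radial $\kappa$-restriction samples, as their interior and boundary marked points merge. The exponents are the whole-plane and half-plane generalized intersection exponents conjectured by Qian. The generalized disconnection exponent is the simplest case, and every higher exponent in Qian's series for the conformal radius turns out to be an intersection exponent.

For $\kappa\in(8/3,4]$, we deduce the non-intersection exponents of packets of Brownian motions in a loop-soup of intensity $c\in(0,1]$. In particular, we compute the exponents $\xi_c(k,\lambda)$ of Gao, Li and Qian for all $\lambda>0$.
\end{abstract}

\section{Introduction}
The Brownian intersection exponents were computed by Lawler, Schramm and Werner \cite{LSW1,LSW2}. They include the disconnection exponent as a limiting case. Qian \cite{Q} extended the disconnection exponent to all $\kappa\in(0,4]$, by finding the law of the conformal radius of a radial $\kappa$-restriction sample. In this paper, we extend the whole family of intersection exponents.

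\subsection{Motivation}
Candidates for the generalized intersection exponents are written in \cite[Section 6.1]{Q}. The same expressions occur in Duplantier's quantum gravity predictions \cite{Du}. It is left open in \cite{Q} whether they govern the non-intersection of actual random sets, and whether the subleading exponents in the main theorem there have a physical meaning.

Since then, Gao, Li and Qian \cite{GLQ} have shown that the disconnection exponent does describe Brownian motions in a loop-soup. They also introduced intersection exponents $\xi_c(k,\lambda)$, obtained up-to-constants estimates for them, and identified their limit as $\lambda\to0$. To our knowledge, the values for $c,\lambda>0$ were not known. In another direction, the uniqueness of general restriction measures was established by Cai and Gao \cite{CG} for $c\in(0,1]$ and by Xie \cite{X} for all $c\le1$.

\subsection{Main result on generalized intersection exponents}
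Fix $\kappa\in(0,4]$, and let $c=(6-\kappa)(3\kappa-8)/(2\kappa)$ and $h=(6-\kappa)/(2\kappa)$. The \emph{charge} $\rho(b)\ge0$ of a weight $b\ge0$ is defined by $b=\rho(\rho+4-\kappa)/(4\kappa)$. Thus $\rho(h)=2$ and $\rho(1)=\kappa$. The exponents of \cite{Q} are given by
\begin{equation}\label{xi}
\xi_\kappa(b_1,\dots,b_n)=\frac{(\sum_j\rho(b_j))^2-(4-\kappa)^2}{8\kappa},\qquad
\rho\big(\wt\xi_\kappa(b_1,\dots,b_n)\big)=\sum_j\rho(b_j),
\end{equation}
and $\eta(b)=\xi_\kappa(b)$ is the disconnection exponent. For boundary points $u_j$ with charges $\rho_j$, put
\[Q(u_1,\dots,u_n)=\prod_{i<j}|u_i-u_j|^{\rho_i\rho_j/(2\kappa)}.\]

Let $D$ be simply connected, $z\in D$, and let $f:D\to\Ub$ be conformal with $f(z)=0$. We write $R_D(z)=1/|f'(z)|$ for the conformal radius and $H_D(z,x)=|f'(x)|$ for the Poisson kernel. If $z\notin D$, we set $H_D(z,x)^\lambda=0$, also for $\lambda=0$. Let $m_D$ be the Brownian loop measure \cite{LW}, and let $m_D(K,A)$ be the mass of the loops that meet both $K$ and $A$.

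Consider a conformally invariant law on filled compact connected sets $K\ni z$ that meet $\partial D$ only at $x$. Multiply it by $Z_D=R_D(z)^{-\alpha}H_D(z,x)^\beta$ to get a measure $\mu_D$. The law satisfies \emph{radial $\kappa$-restriction} with exponents $(\alpha,\beta)$ if
\begin{equation}\label{res}
\mu_{D\setminus A}(dK)=\one_{K\cap A=\emptyset}\,e^{\frac c2m_D(K,A)}\mu_D(dK)
\end{equation}
for all closed $A\not\ni z,x$ such that $D\setminus A$ is simply connected. (We normalize the loop term as in \cite{CG,X}.) We call $(\alpha,\beta)$ \emph{admissible} if $\beta\ge h$ and $\alpha\le\eta(\beta)$. For such a pair, the law exists \cite[Theorem 1.6]{Q} and is unique (\cite{Wu} for $c=0$, \cite{CG} for $c\in(0,1]$, \cite{X} for all $c\le1$).

\begin{definition}
Let $\mu^j_D$, $1\le j\le p$, be such measures, with marked points $z_j,x_j$ and admissible exponents $(\alpha_j,\beta_j)$. Let $n(\ell)$ be the number of the sets $K_j$ met by a loop $\ell$. Define
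\[
\mu_D(dK_1\cdots dK_p)=\one_{\{K_j\text{ disjoint}\}}\exp\Big(\frac c2\int(n(\ell)-1)_+\,m_D(d\ell)\Big)\prod_j\mu_D^j(dK_j).
\]
For $w_j\in\Ub$, $y_j\in\partial\Ub$ and $\lambda_j\ge0$, define
\[
\Zc=\int\prod_{j=1}^pH_{\Ub\setminus(K_1\cup\dots\cup K_p)}(w_j,y_j)^{\lambda_j}\;\mu_\Ub(dK_1\cdots dK_p).
\]
\end{definition}
The loop weight is the one used for multiple SLEs \cite{KL}. By counting loops, the joint measure satisfies \eqref{res} with $K=\bigcup K_j$, and
\begin{equation}\label{casc}
\mu_D(dK_1\cdots dK_p)=\mu_D^1(dK_1)\,\mu_{D\setminus K_1}(dK_2\cdots dK_p)=\mu_D(dK_2\cdots dK_p)\,\mu^1_{D\setminus(K_2\cup\dots\cup K_p)}(dK_1).
\end{equation}
The same holds with any other index in place of $1$.

\begin{theorem}\label{main}
Let $\kappa\in(0,4]$, $p\ge1$, $d>0$, and let the pairs $(\alpha_j,\beta_j)$ be admissible. Let $\lambda_j\in[0,h]$, or, if $p=1$, let $\lambda_1\ge0$ be arbitrary. Then, for all small enough $\eps$,
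\begin{equation}\label{mainest}
\Zc\asymp\eps^{\xi_\kappa(\beta_1,\lambda_1,\dots,\beta_p,\lambda_p)-\sum_j\alpha_j}\;Q(x_1,y_1,\dots,x_p,y_p),
\end{equation}
where $x_j$ has weight $\beta_j$ and $y_j$ has weight $\lambda_j$. The estimate is uniform over all distinct $x_1,y_1,\dots,x_p,y_p\in\partial\Ub$ in clockwise order, and over all $z_j,w_j\in\eps\overline\Ub$ at mutual distances at least $d\eps$.
\end{theorem}

We add some comments.
\begin{itemize}
\item Weights $b\ge h$ are realized by samples, and smaller weights by moments. If the boundary points are at mutual distances of order $r$, then $Q\asymp r^{\wt\xi_\kappa(\beta_1,\lambda_1,\dots)-\sum(\beta_j+\lambda_j)}$. So \eqref{mainest} gives both the whole-plane and the half-plane exponents.
\item For $p=1$ and $\lambda_1=0$, it says that $K$ misses a point at distance $\eps$ from $z$ with probability $\asymp\eps^{\eta(\beta)-\alpha}$. This is the leading exponent of \cite[Theorem 1.5]{Q}, a theorem that we do not use.
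\item Since $\rho(1)=\kappa$, the $n$-th exponent of the series in that theorem is
\[\eta^n_\kappa(\alpha,\beta)=\eta(\beta)+\frac{n\rho(\beta)}4+\frac{n^2\kappa}8-\alpha=\xi_\kappa(\beta,\underbrace{1,\dots,1}_{n})-\alpha.\]
By the next theorem, for $c\in[0,1]$, $\alpha=0$, integer $\beta$ and $n\ge1$, it is the non-intersection exponent of a packet of $\beta$ Brownian motions and $n$ further single ones.
\end{itemize}

\subsection{Main result on Brownian loop-soups}
Let $\kappa\in[8/3,4]$, so that $c\in[0,1]$. The loop-soup of intensity $c$ is the Poisson process with intensity measure $\frac c2m$. In terms of $c$, formula \eqref{xi} reads
\[\xi_\kappa(b_1,\dots,b_n)=\frac1{48}\bigg(\Big(\sum_j\big(\sqrt{24b_j+1-c}-\sqrt{1-c}\big)\Big)^2-4(1-c)\bigg).\]

\begin{theorem}\label{soup}
Let $c\in[0,1]$.
\begin{enumerate}
\item[(i)] Fix $p\ge2$, positive integers $k_j$ and distinct points $\zeta_j\in\Ub$. Start $k_j$ Brownian motions from $\eps\zeta_j$, stop them on $\partial\Ub$, and take a loop-soup in $\Ub$, all independent. The probability that no two different packets meet, or meet a common cluster, is $\asymp\eps^{\xi_\kappa(k_1,\dots,k_p)}$ as $\eps\to0$.
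\item[(ii)] Start independent Brownian motions $B^0,\dots,B^k$, $k\ge1$, from independent uniform points of $\partial\Ub$, and stop them at radius $e^n$. Keep those loops of an independent loop-soup that lie in $e^n\Ub$ but not in $\Ub$. Let $\Theta_n$ be the union of $B^1,\dots,B^k$ and of the clusters that they meet, and let $P_n=\Pb(B^0\cap\Theta_n=\emptyset\mid\Theta_n)$. Then for all $\lambda>0$,
\[\xi_c(k,\lambda):=-\lim_{n\to\infty}\frac1n\log\Eb[P_n^\lambda]=\xi_\kappa(k,\lambda).\]
\end{enumerate}
\end{theorem}
Part (ii) concerns the exponents of \cite{GLQ}, in the formulation of \cite{GLL}. For $c=0$, the values are those of \cite{LSW1,LSW2}.

\subsection{Outline of the paper}
In Section~\ref{S2}, we deduce Theorem~\ref{soup} from Theorem~\ref{main}. Section~\ref{S3} contains estimates for SLE$_\kappa(\rho)$. In Section~\ref{S4}, we obtain every radial restriction measure from the extremal one, $\alpha=\eta(\beta)$, by adding one SLE arc. We prove Theorem~\ref{main} in Section~\ref{S5}, by exploring the samples one after the other.

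Reading off exponents from Girsanov transformations between SLE$_\kappa(\rho)$ processes goes back to Werner \cite{W}; see also \cite{D,MW}, and \cite{HL} for multiple radial SLE. Integrating out one set at a time is the universality idea of \cite{LW00}. The arc measure of Section~\ref{S4} appears in \cite{X}, as does the remark that weighting by a conformal radius shifts an exponent.

\section{Relation between the exponents and loop-soups}\label{S2}
Take $k$ Brownian motions from $z$, conditioned to exit $D$ at $x$, and add the clusters that they meet. The filled closure $K$ of this set satisfies radial $\kappa$-restriction with exponents $(0,k)$; see \cite[Lemma 2.1]{Q} and \cite[Proposition 2.9]{CG}.

\subsection{Packets of Brownian motions}
\begin{proof}[Proof of Theorem~\ref{soup}(i)]
First condition the $j$-th packet to exit at a point $x_j$. Given $K_1$, the loops outside $K_1$ form a loop-soup in $\Ub\setminus K_1$. The $j$-th packet avoids $K_1$ with probability $Z^j_{\Ub\setminus K_1}/Z^j_\Ub$, and it is then a packet in $\Ub\setminus K_1$. (A Brownian motion that hits the closure of a nontrivial connected set a.s.\ hits the set.) By \eqref{casc} and induction, the probability of our event is the total mass of $\mu_\Ub$ divided by $\prod Z^j_\Ub\asymp1$. Theorem~\ref{main} applies with all $\lambda_j=0$, because for $p\ge2$ the proof of the upper bound does not use the factors with $\lambda_j=0$. The probability is therefore $\asymp\eps^{\xi_\kappa(k_1,\dots,k_p)}Q(x_1,\dots,x_p)$.

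We now remove the conditioning. Given the soup and the other packets, let $q(x)$ be the probability that one path of the $j$-th packet, conditioned to exit at $x$, avoids the other packets and their clusters. If $\pi$ is the exit distribution, then $(\int q\,d\pi)^{k_j}\le\int q^{k_j}d\pi$. So giving the packet a common exit point of law $\pi$ increases the probability. Doing this for each $j$ gives the upper bound.

For the lower bound, take well separated $x_j$, stop the conditioned paths at radius $1/2$, and keep only the loops in $\frac12\Ub$. The event can only become more likely. The stopped paths have bounded density with respect to unconditioned ones, and we conclude by scaling.
\end{proof}

\subsection{The exponents $\xi_c(k,\lambda)$}
Write $\xi=\xi_\kappa(k,\lambda)$. Let $K$ be as above, with $D=\Ub$ and $z=0$. Theorem~\ref{main} gives
\begin{equation}\label{one}
\Eb\big[H_{\Ub\setminus K}(w,-x)^\lambda\big]\asymp|w|^\xi .
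\end{equation}
It remains to compare different conditions at the two ends. We use a crude form of Lawler's separation argument \cite{L96}, which suffices for the exponent.

\begin{proof}[Proof of Theorem~\ref{soup}(ii)]
Apply \eqref{one} in $e^{n+1}\Ub$ with $|w|=1/2$. Keep only the parts of the paths between the first visits to radii $1$ and $e^n$, and only the loops allowed in $\Theta_n$. The Poisson kernel is then at most a constant times $P_n$, and the retained paths have bounded density with respect to $B^1,\dots,B^k$. Hence $\Eb[P_n^\lambda]\gtrsim e^{-n\xi}$.

For the upper bound, we work on the cylinder, with height $t=\log|z|$ and the flat metric. Let $S_j$ be the circle at height $j$, and fix a small $d>0$.

\emph{Step 1: thickening the ends.} Let $\Theta_j^+$ be the union of $\Theta_j$ and the $d$-neighborhood of $\Theta_j\cap\{t\ge j-\frac12\}$. Let $P_j^+$ be the conditional probability that $B^0$, stopped at $S_j$, avoids $\Theta_j^+$. A path that enters this neighborhood does so after hitting $S_{j-1}$. By the Beurling estimate, it then reaches $S_{j+1}$ without hitting $\Theta_j$ with probability at most $q:=C\sqrt d$. Thus $P_{j+1}\le P_j^++qP_{j-1}$.

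Now fix $j\geq n/2$. For $i\le n/4$, keep only the loops between $S_i$ and $S_j$, and the part of each path between its last visit to $S_i$ and its first visit to $S_j$. These parts are Brownian excursions. They define a set $\Theta_{i,j}$. Let $P^+_{i,j}$ be the avoidance probability when $\Theta_{i,j}$ is thickened as above at the upper end, and $P^{++}_{i,j}$ when it is thickened at both ends. The reversed excursions are initial segments of one Doob transform of Brownian motion, by the harmonic function $j-t$. This function varies by a bounded factor over unit distances near $S_i$. The same argument therefore gives $P^+_{i-1,j}\le P^{++}_{i,j}+qP^+_{i+1,j}$, after increasing $C$. Also $P_j^+\le P^+_{0,j}$.

Fix a small $\vartheta>0$ and let $l=\lfloor\vartheta n\rfloor$. Iterating both inequalities $l$ times gives
\begin{equation}\label{iter}
P_n\le nq^l+\sum_{1\le i\le2l}\ \sum_{n-2l\le j\le n}P^{++}_{i,j}.
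\end{equation}
We choose $d$ so small that $q^{\lambda\vartheta}\le e^{-\xi}$. It then suffices to show that
\begin{equation}\label{ext}
\Eb[(P^{++}_{i,j})^\lambda]\le C_d\,n^Ce^{-\xi(j-i)},
\end{equation}
and to let $\vartheta\to0$.

\emph{Step 2: extension.} Cut $S_i$ and $S_j$ into arcs of length at most $d/10$. It is enough to prove \eqref{ext} for the contribution $P^{I,J}$ of the excursions of $B^0$ from a given arc $I$ to a given arc $J$. Let $w\in I$, let $y\in S_{j+1}$ lie above $J$, and let $x$ be opposite to $y$. Build $K$ in $e^{j+1}\Ub$ from $k$ paths from $0$ to $x$ and from all the loops in this disk. Up to a density bounded above and below, its excursions from $S_i$ to $S_j$ have the law used in Step 1.

If $P^{I,J}>0$, the endpoints of these excursions are at distance at least $0.9d$ from $I$ and $J$. Given the excursions, the following then holds with probability at least $n^{-k}/C_d$.
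\begin{itemize}
\item Each initial part stays in $\{t<i-\frac12\}$ or within $d/10$ of the vertical segment below its endpoint.
\item Each final part follows the vertical segment above its starting point, within $d/10$, up to height $j+\frac12$. It then goes to $x$ in $\{t>j+\frac14\}$, staying at distance $0.7d$ from the vertical band above $J$.
\end{itemize}
The factor $1/n$ per path is the cost for the reversed initial part never to return from $S_{i-1}$ to $S_{i-1/2}$.

Let $F$ be the decreasing event that all clusters meeting $\{i-2\le t\le i+1\}$ or $\{t\ge j-1\}$ have diameter at most $d/10$. In a disk, all clusters have small Euclidean diameter with positive probability, by \cite{ShW} and the FKG inequality (see also \cite{GLQ}). Apply this in the disks of radii $e^{j+1}$ and $e^{i+3}$. Forbid also the loops meeting both $S_{i+2}$ and $S_{i+3}$, whose mass is $O(\log n)$ \cite{FL}. The FKG inequality gives $\Pb(F)\ge n^{-C}/C_d$. Since $P^{I,J}$ is decreasing in the soup, it also shows that imposing $F$ reduces the conditional mean of $(P^{I,J})^\lambda$ given the paths by at most the factor $\Pb(F)$.

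On these events, the paths and their clusters meet $\{i\le t\le j\}$ only inside the thickened $\Theta_{i,j}$. They also avoid the $d/4$-neighborhoods of $I$ and of the band above $J$. The excursion measure from $S_i$ to $S_j$ has mass of order $1/(j-i)$. So a last-exit decomposition shows that the Poisson kernel from $w$ to $y$ in the complement of $K$, rescaled to $\Ub$, is at least $P^{I,J}/(C_dn)$. Now \eqref{ext} follows from \eqref{one}.
\end{proof}

\section{Estimates for SLE$_\kappa(\rho)$}\label{S3}
We use standard facts on Loewner chains \cite{L} and on the changes of coordinates and martingales of SLE$_\kappa(\rho)$ \cite{SW}.

\subsection{Curves with several marked points}
We treat the chordal and radial cases together. In the chordal case, let $\mathsf s(x)=x$, $\mathsf k(x)=1/x$ and $\iota=0$. In the radial case, write boundary points as $e^{2iU}$, scale time so that $g_t'(0)=e^{4t}$, and let $\mathsf s=\sin$, $\mathsf k=\cot$ and $\iota=1$. In both cases, a boundary point moves by $dU=2\mathsf k(U-W)dt$. We put $X=W-U$, taken in $(0,\pi)$ in the radial case.

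Let $\gamma$ be an SLE$_\kappa(\rho_0)$ from $u$, with $\rho_0\ge0$ and force point $u_0$ immediately clockwise from $u$. Let $u_1,\dots,u_n$ be other boundary points, with weights $b_j$ and charges $\rho_j$. Here and below, boundary points of charge zero are discarded. Let
\begin{equation}\label{mart}
M_t=e^{4\iota\Delta t}\,Q\big(g_t(u_0),\dots,g_t(u_n)\big)\prod_{j=1}^n|g_t'(u_j)|^{b_j}|\mathsf s(X_j)|^{\rho_j/\kappa},\qquad
\Delta=\frac{(2+\sum_{j\ge0}\rho_j)^2-(2+\rho_0)^2}{8\kappa}.
\end{equation}
With $\mathsf k_j=\mathsf k(X_j)$, we have $d\log|g_t'(u_j)|=-2(\mathsf k_j^2+\iota)dt$ and $d\log|\mathsf s(X_i-X_j)|=-2(\mathsf k_i\mathsf k_j+\iota)dt$. It\^o's formula then shows that $M$ is a local martingale. Moreover $M_0\asymp Q(u,u_1,\dots,u_n)$, where $u$ has charge $\rho_0+2$. Weighting by $M$ gives the law $\Pb^*$ under which $dW=\sqrt\kappa\,dB+\sum_{j\ge0}\rho_j\mathsf k_j\,dt$. Put
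\[Y_t=\prod_{j=0}^n|\mathsf s(X_j)|^{-\rho_j/\kappa}.\]

\begin{lemma}\label{tilt}
Under $\Pb^*$, no marked point collides with $W$ at a positive time, so $M$ is a martingale. The following bounds are uniform in the initial positions.
\begin{enumerate}
\item[(i)] For $t\ge t_0>0$, any arc that joins two marked points and contains $W_t$ has length at least $1/C(t_0)$.
\item[(ii)] For $t\ge t_0>0$, we have $\Eb^*[Y_t]\le C(t_0)$.
\item[(iii)] In the radial case, $\Eb^*[\diam(\gamma[0,t])^2]\le Ct$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $W$ splits an arc into parts of lengths $l_1$ and $l_2$, then its length $l$ grows at rate $2\mathsf k(l_1)+2\mathsf k(l_2)\ge4\mathsf k(l/2)$. This gives (i).

Let $a_j=\rho_j/\kappa$, $A=\sum a_j$ and $\Sigma=\sum a_j\mathsf k_j$. Since $dX_j=\sqrt\kappa\,dB+(2\mathsf k_j+\kappa\Sigma)dt$, the drift of $Y$ is
\[
Y\Big(-\frac{4-\kappa}2\sum_ja_j\mathsf k_j^2-\frac\kappa2\Sigma^2+\frac{\iota\kappa A}2\Big).
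\]
So $e^{-\kappa At/2}Y_t$ is a local supermartingale for $t>0$, which excludes collisions. After time $t_0/2$, by (i), marked points can be close to $W$ on only one side at a time. Hence $\Sigma^2\ge C^{-1}\max_j\mathsf s(X_j)^{-2}-C\ge C^{-1}Y^{2/A}-C$. By localization and Jensen's inequality, the conditional mean of $Y$ given the past at time $t-t_0/2$ is a subsolution of $y'=Cy-C^{-1}y^{1+2/A}$. After time $t_0/2$, this is bounded independently of the initial value, which gives (ii).

For (iii), let $l_1,l_2$ be the lengths of the images of the two sides of $\gamma[0,t]$. Since $\cot X_j\le\cot l_1\le1/l_1$, the drift of $l_1^2$ is at most $4+\kappa+2\sum\rho_j$. The same holds for $l_2^2$. Finally, the harmonic measure $(l_1+l_2)/\pi$ of $\gamma[0,t]$ is at least a constant times its diameter.
\end{proof}

\subsection{Distance to the force point}
\begin{lemma}\label{finger}
Let $\gamma$ be a radial SLE$_\kappa(\rho)$ in $\Ub$ from $u$ to $0$, with $\rho>0$ and force point $v\ne u$. For $0\le\delta\le\rho/\kappa$, we have $\Eb[\dist(v,\gamma)^{-\delta}]\lesssim|u-v|^{-\delta}$.
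\end{lemma}
\begin{proof}
Send $(\Ub,0,v)$ to $(\Hb,i,\infty)$. The curve becomes a chordal SLE$_\kappa(\kappa-6-\rho)$ with force point $i$, run until the time $T$ at which it reaches $i$ \cite{SW}. Write $G_t=g_t(i)-W_t=|G_t|e^{i\phi_t}$, so that $|G_0|\asymp1/|u-v|$. Let $q_0=(8+2\rho-\kappa)/\kappa>\max(1,\delta)$. The drift of $|G|^q$ is
\[\frac q2|G|^{q-2}\big((\kappa-4)\sin^2\phi+\kappa(q-q_0)\cos^2\phi\big).\]
So $|G|^{q_0}$ is a supermartingale, and $G^*=\sup|G_t|$ satisfies $\|G^*\|_q\lesssim|G_0|$ for $q<q_0$.

The drift of $\im G$ is $-2\sin\phi/|G|$, so that of $|G|+\im G$ is at most $-1/(C|G|)$. Thus $A_t=\int_0^{t\wedge T}|G_s|^{-1}ds$ satisfies $\Eb[A_T-A_\tau\mid\mathcal F_\tau]\le C\,\Eb[G^*\mid\mathcal F_\tau]$ for all stopping times $\tau\le T$. By the Garsia--Neveu lemma, $\|A_T\|_q\lesssim\|G^*\|_q$ for $q\ge1$.

Now $T\le A_TG^*$ and $\sup|W_t|\le2A_T+G^*$. Hence the curve stays within distance $C(A_T+G^*)$ of $0$. As $G^*\geq1$, this means that $\dist(v,\gamma)^{-1}\lesssim A_T+G^*$ in the disk. We conclude by choosing $q\in(\max(1,\delta),q_0)$.
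\end{proof}

\subsection{One-sided restriction curves}
For $\rho>0$, let $\gamma'$ be a chordal SLE$_\kappa(\rho-2)$ from $0$ to $\infty$ with force point $0^-$. It satisfies one-sided $\kappa$-restriction, with the exponent $\nu$ whose charge is $\rho$; see \cite{LSW3,D} and \cite[Section 6.2.1]{Q}. This means that, after multiplication by the boundary Poisson kernel to the power $\nu$, its law satisfies \eqref{res} for hulls $A$ attached to $(0,\infty)$. In particular, it avoids any such hull with positive probability.

Let $O_t$ be the image of the force point. For $0<y\le L$, let $\tau$ be the time at which $g_t(y)-O_t=L$, and let $X=(g_\tau(y)-W_\tau)/L$. Up to time $\tau$, we have $|W|\le L$ and $t\le L^2/16$. Hence
\begin{equation}\label{small}
\gamma'[0,\tau]\subset B(0,2L),\qquad|g_\tau(u)-u|\le6L\quad\text{for all }u.
\end{equation}

\begin{lemma}\label{side}
Let $\lambda\ge0$, $\rho'=\rho(\lambda)$ and $\delta=\rho\rho'/(2\kappa)$. There is a law $\Pb'$ such that
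\[\Eb[g_\tau'(y)^\lambda F]=(y/L)^\delta\,\Eb'[X^{-\rho'/\kappa}F]\]
for all $\mathcal F_\tau$-measurable $F\ge0$. Moreover, $\Eb'[X^{-\rho'/\kappa}]\le C$. For $y<L$, the law of $X$ under $\Pb'$ has a density, and it converges in total variation to a Beta law as $y/L\to0$.
\end{lemma}
\begin{proof}
The process $g_t'(y)^\lambda(g_t(y)-W_t)^{\rho'/\kappa}(g_t(y)-O_t)^{(\rho-2)\rho'/(2\kappa)}$ is a martingale, bounded up to $\tau$. Let $\Pb'$ be the weighted law. In the time $s=\log(g_t(y)-O_t)$, the ratio $X=(g_t(y)-W_t)/(g_t(y)-O_t)$ solves
\[dX=\tfrac12\big((2+\rho')(1-X)-\rho X\big)ds+\sqrt{\tfrac\kappa2X(1-X)}\,dB.\]
This Jacobi diffusion is ergodic, with invariant law Beta$(2(2+\rho')/\kappa,\,2\rho/\kappa)$. It starts from $1$, so it dominates its stationary version, under which $X^{-\rho'/\kappa}$ is integrable.
\end{proof}

\begin{lemma}\label{logm}
Let $\sigma$ be a chordal SLE$_\kappa(\kappa-2)$ from $0$ to $\infty$ with force point $0^+$. Then $\Upsilon=\dist(1,\sigma)$ satisfies $\Eb[\log(1/\Upsilon)]<\infty$.
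\end{lemma}
\begin{proof}
Let $\Upsilon_t=(g_t(1)-O_t)/g_t'(1)$ and $J=(g_t(1)-O_t)/(g_t(1)-W_t)\in(0,1]$. By Koebe's theorem, $\Upsilon\ge\Upsilon_\infty/4$. In the time $-\log\Upsilon_t$, the drift of $J$ is $-1-(\kappa-2)J/2\le-\min(1,\kappa/2)$. Since $J$ stays in $[0,1]$, we get $\Eb[-\log\Upsilon_\infty]\le\max(1,2/\kappa)$.
\end{proof}

\section{Construction of general radial restriction measures}\label{S4}
For $\beta\ge h$, we write
\[\rho=\rho(\beta)-2,\qquad a=\rho/\kappa,\qquad\eta=\eta(\beta),\]
and let $\nu$ be the weight of charge $\rho$. Then $\beta=h+\nu+a$ and $\eta\le\beta/2$.

\subsection{Extremal samples}
For $\alpha=\eta$, the sample is constructed as follows \cite[Section 4.1]{Q}. Draw a radial SLE$_\kappa(\rho)$ curve $\gamma$ from $x$ to $z$, with force point $v$ immediately clockwise from $x$. If $\rho=0$, then $K=\gamma$. Otherwise, draw in $D\setminus\gamma$ a chordal SLE$_\kappa(\rho-2)$ curve $\gamma'$ from $v$ to $z$, with force point on the side of $\gamma$, and fill the region between the two curves.

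The construction also makes sense when $\gamma$ starts from a point $W\ne v$. We then include in $K$ the clockwise arc from $W$ to $v$, and call the complementary arc \emph{free}. Let $\theta/\pi$ be the harmonic measure from $z$ of the former. We denote by $\mu^{(2)}_D$ the law of this sample multiplied by
\[Z^{(2)}_D=R_D(z)^{-\eta}H_D(z,W)^hH_D(z,v)^\nu\sin^a\theta.\]
For a stopping time $\tau$, write $D_\tau=D\setminus\gamma[0,\tau]$. Given $\gamma[0,\tau]$, the rest of $K$ is such a sample in $D_\tau$.

The restriction martingale of $\gamma$ \cite[Lemmas 4.2 and A.1]{Q} says that, as measures on $\gamma[0,\tau]$,
\[
\mu_{D\setminus A}=\one_{\gamma[0,\tau]\cap A=\emptyset}\;e^{\frac c2m_D(\gamma[0,\tau],A)}\,\frac{Z^{(2)}_{D_\tau\setminus A}}{Z^{(2)}_{D_\tau}}\;\mu_D .
\]
Apply this to an extremal $K_1$, with $A=K_2\cup\dots\cup K_p$. By \eqref{res} and \eqref{casc}, for $F\ge0$ and provided $\gamma[0,\tau]$ misses the points $z_j$,
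\begin{equation}\label{dec}
\int F\,d\mu_D=Z_D^1\,\Eb\bigg[\frac1{Z^{(2)}_{D_\tau}}\int\mu_{D_\tau}(dK_2\cdots dK_p)\int F\;\mu^{(2)}_{D_\tau\setminus A}(dK_1)\bigg].
\end{equation}
Here $\Eb$ refers to the law of $\gamma$ in $D$. The expression is evaluated after mapping $D_\tau$ by $g_\tau$. The covariance factors at $z_1$, $W$ and $v$ then cancel.

\subsection{Adding a cap}
Let $K$ be extremal. The boundary of $D\setminus K$ contains the two sides of $K$, which meet at $z$. Uniformize $D\setminus K$ onto $\Hb$, sending $z$ to $0$ and a point of $\partial D$ to $\infty$. Sample $u_-<0<u_+$ on the two sides of $K$ according to $du_-du_+/(u_+-u_-)^2$. Join them by an SLE$_\kappa(\kappa-2)$ curve $\sigma$, with force point on the side of $z$. We call $\sigma$ a \emph{cap}, and denote its infinite, conformally invariant measure by $\Nc_{D\setminus K}$. The curve has one-sided restriction exponent $1$, so $\Nc$ satisfies \eqref{res}; see also \cite[Section 3.1]{X}.

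Let $\Rc$ be the domain between $K$ and $\sigma$, and let $\wh K=K\cup\overline\Rc$. The point $z$ is interior to $\wh K$. Let $\psi$ map the interior component of $\wh K$ containing $z$ onto $\Ub$, with $\psi(z)=0$, and put $r=1/|\psi'(z)|$. Let $\omega(u)$ be the harmonic measure of $\sigma$ in $\Rc$ seen from $u$. Define
\[\varphi=\int_{\Rc\cap\{|\psi|\le1/2\}}\omega(1-\omega)\,|\psi'|^2\,d^2u>0.\]
This is a conformal invariant of $(K,\sigma)$ that does not involve $D$.

\begin{proposition}\label{cap}
Let $\alpha<\eta$. Uniformly in $D$, $K$ and $\eps>0$,
\begin{equation}\label{capb}
\int\one_{r\le\eps}\,r^{\eta-\alpha}\varphi\,d\Nc_{D\setminus K}\lesssim\eps^{\eta-\alpha}.
\end{equation}
Under $r^{\eta-\alpha}\varphi\,\mu_D(dK)\,\Nc_{D\setminus K}(d\sigma)$, the set $\wh K$ is distributed as a constant multiple of the restriction measure with exponents $(\alpha,\beta)$.
\end{proposition}
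\begin{proof}
On $\{|\psi|\le1/2\}$, Koebe's theorem gives $|u-z|\le2r$ and $|\psi'(u)|\lesssim1/r$. The left side of \eqref{capb} is therefore at most a constant times
\[\int_{B(z,2\eps)}\big(|u-z|^{\eta-\alpha-2}+\eps^{\eta-\alpha-2}\big)\,\Nc\big[\one_{u\in\Rc}\,\omega(u)(1-\omega(u))\big]\,d^2u.\]
It suffices to bound the inner integral uniformly. In $\Hb$, we may assume $|u|=1$. Put $\ell=u_+-u_-$ and $b=\min(|u_-|,u_+)$. Then $1-\omega(u)\lesssim1\wedge\ell$ and $\omega(u)\lesssim1\wedge\dist(0,\sigma)^{-1}$. The M\"obius map sending $u_-,0,u_+$ to $0,1,\infty$ shows that $\dist(0,\sigma)\ge b\Upsilon/4$, with $\Upsilon$ as in Lemma~\ref{logm}. So the inner integral is at most a constant times
\[\int_0^\infty\!db\int_b^\infty\frac{1\wedge\ell}{\ell^2}\,\Eb\Big[1\wedge\frac1{b\Upsilon}\Big]d\ell\;\lesssim\;1+\Eb[\log(1/\Upsilon)]<\infty.\]

In particular, the measure on $\wh K$ is finite and nonzero. It satisfies \eqref{res}, because $\mu$ and $\Nc$ do and $m_D(\wh K,A)=m_D(K,A)+m_{D\setminus K}(\sigma,A)$. The factor $r^{\eta-\alpha}$ changes the covariance exponent at $z$ from $\eta$ to $\alpha$. Uniqueness of restriction measures concludes the proof.
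\end{proof}

For $\alpha<\eta$, let $\wh\mu^{(2)}_D$ be the measure of $\wh K$ under $r^{\eta-\alpha}\varphi\,\mu^{(2)}_D(dK)\,\Nc_{D\setminus K}(d\sigma)$. For $\alpha=\eta$, let $\wh\mu^{(2)}=\mu^{(2)}$. In both cases, the covariance exponent at $z$ is $\alpha$. By keeping only the caps that do not end on $\gamma[0,\tau]$, we see that for every admissible $(\alpha_1,\beta_1)$,
\begin{equation}\label{declow}
\int F\,d\mu_D\gtrsim R_D(z_1)^{-\eta(\beta_1)}H_D(z_1,x_1)^{\beta_1}\,\Eb\bigg[\frac1{Z^{(2)}_{D_\tau}}\int\mu_{D_\tau}(dK_2\cdots dK_p)\int F\;\wh\mu^{(2)}_{D_\tau\setminus A}(dK_1)\bigg].
\end{equation}

\section{Proof of Theorem~\ref{main}}\label{S5}
For a sample with exponent $\beta$ followed by a point $y$ of weight $\lambda$, we write $\delta=\rho\,\rho(\lambda)/(2\kappa)$. Note that $\delta^2\le4\nu\lambda$, and that $\delta\le a$ if $\lambda\le h$.

\subsection{A monotone functional}
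The density in \eqref{res} can exceed $1$ when $c>0$. We therefore need a quantity that decreases with the domain and controls the unexplored part of a sample.

Let $v,y\in\partial D$ and $z,w\in D$. Let $f:D\to\Ub$ be conformal with $f(z)=0$. Put $\Pi_D(u)=R_D(z)^{-1/2}H_D(z,u)$ and
\[
I_D=\int_v^y\Pi_D(u)|du|,\qquad J_D=\frac{|f(v)-f(y)|\,|f(w)|^{1/2}}{|f(v)-f(w)|},\qquad
\Pc_D=\Pi_D(v)^\nu H_D(w,y)^\lambda\big(I_D^\delta+J_D^\delta\big).
\]
The integral runs over the clockwise arc from $v$ to $y$. In $\Hb$, we have
\[J=\frac{|v-y|\,|z-w|^{1/2}|z-\bar w|^{1/2}}{|v-w|\,|y-z|}.\]
So $\Pc_\Hb\lesssim|v-y|^\delta$ when $z$ and $w$ range over a compact subset of $\Hb$.

\begin{lemma}\label{mono}
The quantities $\Pi_D(u)$ and $\Pc_D$ decrease when $D$ is replaced by a simply connected subdomain that agrees with $D$ near $u$, respectively near the arc from $v$ to $y$.
\end{lemma}
\begin{proof}
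By Carath\'eodory approximation, it suffices to consider Loewner growth in $\Hb$. Translate so that the driving point is $0$ at the time considered. Put $e_1=1/v-\re(1/z)$ and $e_2=1/y-\re(1/w)$. The Loewner equation gives
\[\partial_t\log\Pi(v)=-2e_1^2,\qquad\partial_t\log H(w,y)=-2e_2^2-2(\im(1/w))^2,\qquad\partial_t\log J=-2e_1e_2.\]
So $\Pi$, $I$ and $H$ decrease. The product $\Pi(v)^\nu H^\lambda J^\delta$ decreases too, because $\nu e_1^2+\delta e_1e_2+\lambda e_2^2\ge0$.
\end{proof}

\begin{lemma}\label{rem}
Let $D$ be $\Ub$ or $\Hb$, let $z$ range over a compact subset of $D$, and let $\lambda\le h$. Let $W,v,y$ be in clockwise order. For every simply connected $D'\subset D$ that agrees with $D$ near the clockwise arc from $W$ to $y$,
\[\int H_{D'\setminus K}(w,y)^\lambda\,\mu^{(2)}_{D'}(dK)\lesssim R_{D'}(z)^{\beta/2-\eta}\,\Pc_{D'}\lesssim\Pc_{D'}.\]
\end{lemma}
\begin{proof}
We first claim that, for the sample in $\Ub$ with $z=0$,
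\begin{equation}\label{claim}
\Eb[H_{\Ub\setminus K}(w,y)^\lambda]\lesssim H_\Ub(w,y)^\lambda\Big(\frac{|v-y|}{\sin\theta}+J_\Ub\Big)^\delta .
\end{equation}
This is trivial if $\delta=0$. Otherwise, condition on $\gamma$ and put $\ell=\min(\dist(v,\gamma),|v-w|,1/2)$. We show that the conditional expectation is $\lesssim H_\Ub(w,y)^\lambda(|v-y|/\ell)^\delta$. We may assume that $|v-y|/\ell$ is small.

Uniformize $\Ub\setminus\gamma$ onto $\Hb$ so that $\gamma'$ runs from $0$ to $\infty$. After a reflection, the free side is the positive axis. Let $y'>0$ and $w'$ be the images of $y$ and $w$. By Schwarz reflection near $v$ and Koebe's theorem, $y'/|w'|\lesssim|v-y|/\ell$. Take $L=|w'|/100$ in Lemma~\ref{side}. By \eqref{small},
\[H_{\Hb\setminus\gamma'}(w',y')\le H_{\Hb\setminus\gamma'[0,\tau]}(w',y')\lesssim g_\tau'(y')H_\Hb(w',y').\]
Lemma~\ref{side} and $H_{\Ub\setminus\gamma}\le H_\Ub$ give the conditional bound. Then \eqref{claim} follows from Lemma~\ref{finger}, since $|v-y|/|v-w|\lesssim|v-y|+J_\Ub$.

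Now let $f:D'\to\Ub$ send $z$ to $0$, and write $R=R_{D'}(z)$. By Lemma~\ref{mono}, $\Pi_{D'}\le\Pi_D$ along the arc. Hence $\Pi_{D'}(W)\lesssim1$ and, by integration, $\sin\theta\le\theta\lesssim R^{1/2}$. Since $\delta\le a$ and $\beta=h+\nu+a$,
\[Z^{(2)}_{D'}\lesssim R^{\beta/2-\eta}\,\Pi_{D'}(v)^\nu\,(R^{-1/2}\sin\theta)^\delta .\]
Multiply this by \eqref{claim}, transported by $f$. We conclude using $|f(v)-f(y)|\le R^{1/2}I_{D'}$ and $R^{-1/2}\sin\theta\lesssim1$.
\end{proof}

\subsection{The upper bound}
We start with extremal samples and $\lambda_j\le h$. Let $v,y_0,x_1,y_1,\dots,x_n,y_n$ be in clockwise order, with weights $\nu_0,\lambda_0,\beta_1,\lambda_1,\dots,\beta_n,\lambda_n$. Let $\Pc$ refer to $(v,y_0,z_0,w_0)$. With $K=\bigcup K_j$, define
\[\Uc_n(D)=\int\Pc_{D\setminus K}\prod_{j=1}^nH_{D\setminus K}(w_j,y_j)^{\lambda_j}\,\mu_D(dK_1\cdots dK_n).\]

\begin{lemma}\label{half}
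Let the interior points range over a compact subset of $\Hb$, and let $v>y_0>x_1>\dots>y_n$ be real. Then $\Uc_n(\Hb)\lesssim Q(v,y_0,x_1,\dots,y_n)$.
\end{lemma}
\begin{proof}
The case $n=0$ was noted above. For $n\ge1$, apply \eqref{dec} with $\tau$ a small fixed half-plane capacity time, and write $g=g_\tau$. The interior points stay in a larger compact set, and $|g'|\asymp1$ there. By Lemma~\ref{mono},
\[\Pc_{\Hb\setminus K}\le\Pc_{\Hb\setminus\gamma[0,\tau]}\lesssim g'(v)^{\nu_0}g'(y_0)^{\lambda_0}Q(g(v),g(y_0)).\]
For $j\ge2$, we bound $H(w_j,y_j)$ by replacing $K_1$ with $\gamma[0,\tau]$. We integrate $H(w_1,y_1)^{\lambda_1}$ over the rest of $K_1$ by Lemma~\ref{rem}. What remains is $\Uc_{n-1}(\Hb)$ for the image configuration $V,g(y_1),g(x_2),\dots$, where $V$ is the image of the force point of $\gamma$.

Let $\Eb^\infty$ refer to chordal SLE$_\kappa(\rho)$ from $x_1$ to $\infty$ with the same force point. By \cite{SW}, the law of $\gamma[0,\tau]$, multiplied by $Z^1_\Hb$, has density
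\[\mathrm{const}\cdot|g'(z_1)|^\eta\,|W_\tau-V|^{-a}\,Z^{(2)}_\Hb\]
with respect to it, where $Z^{(2)}_\Hb$ is evaluated at $(W_\tau,V,g(z_1))$. This factor cancels the denominator in \eqref{dec}. By induction,
\[
\Uc_n(\Hb)\lesssim\Eb^\infty\Big[|W_\tau-V|^{-a}\,Q(g(v),g(y_0))\,Q(V,g(y_1),\dots,g(y_n))\prod_{u\ne x_1}g'(u)^{b(u)}\Big],
\]
where $b(u)$ is the weight of the marked point $u$. The two groups of points lie on opposite sides of $W_\tau$. By Lemma~\ref{tilt}(i), the integrand is $\lesssim M_\tau Y_\tau$. So $\Uc_n(\Hb)\lesssim M_0\Eb^*[Y_\tau]\lesssim M_0$, by Lemma~\ref{tilt}(ii).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
After a M\"obius map, we may assume that $z_1=0$ and that the other interior points lie in $3\eps\Ub$. Write $\xi$ for the value of $\xi_\kappa$ in \eqref{mainest}, and $\eta_j=\eta(\beta_j)$.

\emph{Extremal samples.} Apply \eqref{dec} at the time $\tau$ given by $e^{4\tau}=1/(100\eps)$, and write $g=g_\tau$. By Koebe's theorem, $g$ sends the interior points into $\frac18\Ub$, with $|g'|\asymp1/\eps$. As in the last proof, Lemma~\ref{rem} bounds the remaining integral by $\Uc_{p-1}(\Ub)$. By Lemma~\ref{tilt}(i), the marked points leave a gap of length bounded below around $W_\tau$. Send its midpoint to $\infty$ and apply Lemma~\ref{half}. We obtain
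\begin{align*}
\Zc&\lesssim\eps^{-\sum_{j\ge2}\eta_j}\,\Eb\Big[\sin^{-a}\theta_\tau\;Q(V,g(y_1),\dots,g(y_p))\prod_{u\ne x_1}|g'(u)|^{b(u)}\Big]\\
&=\eps^{-\sum_{j\ge2}\eta_j}\,e^{-4\Delta\tau}M_0\,\Eb^*[Y_\tau].
\end{align*}
Here $\Delta=\xi-\eta_1$ and $M_0\asymp Q(x_1,y_1,\dots,x_p,y_p)$. Lemma~\ref{tilt}(ii) gives the bound.

\emph{General $\alpha_j$.} Fix all the samples except the $j$-th, use \eqref{casc}, and represent this one as $\wh K$ by Proposition~\ref{cap}. It must miss another interior marked point, so $r\lesssim\eps$. Removing the cap increases all Poisson kernels. By \eqref{capb}, we may replace the sample by an extremal one at the cost of a factor $C\eps^{\eta_j-\alpha_j}$. We do this for each $j$ in turn.

\emph{The case $p=1$ and $\lambda>h$.} We may again assume that $K$ is extremal. The factor $H_{\Ub\setminus K}(w,y)^\lambda$ equals $R_{\Ub\setminus K}(w)^{\eta(\lambda)}$ times the mass of a second extremal sample in $\Ub\setminus K$, from $y$ to $w$, with exponent $\lambda$. We run the first part of the proof for these two samples, exploring the new one first. If $\eta(\lambda)\ge0$, the extra factor is $\lesssim\eps^{\eta(\lambda)}$. If $\eta(\lambda)<0$, it is $\lesssim(\eps R)^{\eta(\lambda)}$, where $R$ is the conformal radius appearing in Lemma~\ref{rem}. The factor $R^{\lambda/2-\eta(\lambda)}$ in that lemma absorbs $R^{\eta(\lambda)}$. In both cases, we get $\Zc\lesssim\eps^{\xi-\eta(\beta)}Q(x,y)$.
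\end{proof}

\subsection{The lower bound}
Here all $\lambda_j\ge0$ and all admissible $\alpha_j$ are allowed. We first show that one sample can be completed without disturbing the other marked points.

Fix $d>0$. Consider $\wh\mu^{(2)}_\Ub$ with $z=0$ and $\theta\in[d,\pi-d]$. (If $\rho=0$, take $v=W$ instead.) Let $y$ be a point of the free arc with $|y-W|\ge d$. It may be arbitrarily close to $v$. Let $\Lambda$ be the part of the free arc at distance at least $d$ from both of its ends. Let $\zeta_1,\dots,\zeta_m$ satisfy $d\le|\zeta_i|\le1-d$.

We call $\wh K$ \emph{$\chi$-good} if it misses all $\zeta_i$ and a conformal map $f:\Ub\setminus\wh K\to\Ub$ with $f(\zeta_1)=0$ satisfies the following: $|f(\zeta_i)|\le1-\chi$ for all $i$, and $\chi\le|f'|\le1/\chi$ on $\Lambda$ and at each $\zeta_i$.

\begin{lemma}\label{pos}
There is $\chi>0$, independent of the positions of the points, such that
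\[\int\one_{\{\wh K\text{ is }\chi\text{-good}\}}\,|f'(y)|^\lambda\,d\wh\mu^{(2)}_\Ub\ge\chi\,|v-y|^\delta.\]
\end{lemma}
\begin{proof}
By compactness, it suffices to work near a limiting configuration, in which $y=v$ is allowed. We may also assume that $\theta$ equals its limiting value. Indeed, if $\rho>0$, the diffusion $\theta_t$ reaches this value after a time that tends to $0$ in probability, and $g_t$ is then close to the identity away from $W$. (We use $d/2$ in place of $d$ to accommodate this change.) Now the law of $\gamma$ is fixed, and $\gamma$ a.s.\ misses the limiting points $\zeta_i$. By Fatou's lemma, it suffices to obtain a bound for almost every fixed $\gamma$, with $\chi$ and the neighborhood depending on $\gamma$.

With positive probability, $\gamma'$ leaves all $\zeta_i$ outside $K$. The caps that also do so have positive mass. If $\delta=0$ or if the limit of $y$ is not $v$, we conclude by continuity.

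Suppose that $\delta>0$ and $y\to v$. Let $\Phi$ uniformize $\Ub\setminus\gamma$ as in the proof of Lemma~\ref{rem}, so that $y'=\Phi(y)\asymp|v-y|$. Let $A$ be a hull attached to $(0,\infty)$ that contains a neighborhood of $\Phi(\Lambda)$ and of the points $\Phi(\zeta_i)$. Fix $L<\dist(0,A)/100$. With the notation of Lemma~\ref{side} for the point $y'$, put $G=g_\tau-O_\tau$ and $\gamma''=G(\gamma'[\tau,\infty))$. Then $G(y')=L$ and $|G(u)-u|\le7L$. The conditional law of $\gamma''$ given $\mathcal F_\tau$ depends only on $X$.

Let $E$ be the event that $\gamma''$ avoids the $8L$-neighborhood $A'$ of $A$. It occurs whenever $\gamma'$ avoids the $20L$-neighborhood of $A$, which has positive probability. By Lemma~\ref{side} with $\lambda=0$, the law of $X$ has a density. So $\Pb(E\mid X)>0$ for a set of values of $X$ of positive Lebesgue measure.

Fix $\gamma''\in E$. If $\alpha<\eta$, also fix a cap from $\gamma''$ to a distant point of the positive axis, which separates $A'$ and $L$ from $\infty$. Such caps have positive mass, and this mass does not depend on $G$. We claim that for some $\chi>0$ depending only on $\gamma$, $\gamma''$ and the cap, and not on $G$ or $y$,
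\begin{equation}\label{unif}
\wh K\text{ is $\chi$-good},\qquad|f'(y)|\ge\chi\,g_\tau'(y'),\qquad r^{\eta-\alpha}\varphi\ge\chi .
\end{equation}
The last condition is only needed if $\alpha<\eta$.

Indeed, up to a M\"obius map, $f$ is the composition of $\Phi$, of $G$ and of a fixed conformal map. We have $G(A)\subset A'$, and $|G'|\asymp1$ at the images of $\Lambda$ and of the $\zeta_i$. This gives the first two assertions. For the third, $\Phi(\Ub\setminus\wh K)$ lies in a fixed bounded set, so $\wh K$ contains a fixed ball $B(0,d_0)$. Choose a closed disk in the region beyond the cap, far from the origin. Its preimage under $G\circ\Phi$ lies in $\Rc\cap B(0,d_0/2)$ and has area bounded below. On this preimage, $|\psi|\le1/2$, and $|\psi'|$ and $\omega(1-\omega)$ are bounded below. This proves \eqref{unif}.

Thus, for small $\chi$, the conditional integral given $\mathcal F_\tau$ is at least $g_\tau'(y')^\lambda F(X)$. Here $F\ge0$ is a bounded function that does not depend on $y$ and is positive on a set of positive measure. By Lemma~\ref{side}, the expectation is at least $(y'/L)^\delta\,\Eb'[F(X)]$, and $\Eb'[F(X)]$ has a positive limit as $y'\to0$.
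\end{proof}

For $1\le n\le p$, consider boundary points $W,v,y_1,x_2,y_2,\dots,x_n,y_n,y_{n+1},\dots,y_p$ in clockwise order, and interior points $z_1,\dots,z_n,w_1,\dots,w_p$. With $K=\bigcup_{j\le n}K_j$, define
\[\Lc_n(D)=\int\mu_D(dK_2\cdots dK_n)\int\wh\mu^{(2)}_{D\setminus(K_2\cup\dots\cup K_n)}(dK_1)\prod_{j=1}^pH_{D\setminus K}(w_j,y_j)^{\lambda_j}.\]
A configuration in $\Ub$ is \emph{$d$-regular} if two conditions hold. First, the interior points lie in $(1-d)\Ub$, at mutual distances at least $d$. Second, each of $W,y_{n+1},\dots,y_p$ is at distance at least $d$ from all the other boundary points.

\begin{lemma}\label{low}
For $d$-regular configurations, $\Lc_n(\Ub)\gtrsim Q(v,y_1,x_2,\dots,x_n,y_n)$, with a constant depending on $d$.
\end{lemma}
\begin{proof}
After a M\"obius map, we may assume $z_n=0$. For $n=1$, this is Lemma~\ref{pos}. For $n\ge2$, equation \eqref{casc} gives $\Lc_n(\Ub)=\int\Lc_{n-1}(\Ub\setminus K_n)\,\mu^n_\Ub(dK_n)$.

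Run the curve $\gamma$ of the $n$-th sample up to a small time $\tau$. Write $g=g_\tau$, and let $V$ be the image of its force point. Define $M$ and $Y$ with the marked points $v,y_1,\dots,x_{n-1},y_{n-1},y_n$. By Lemma~\ref{tilt}(iii) and (ii), we can choose $\tau$ and then $d'>0$ so that the following event $E$ has $\Pb^*$-probability at least $1/2$:
\begin{itemize}
\item the curve is so small that $g$ is close to the identity near $W,y_{n+1},\dots,y_p$ and near the interior points;
\item $V$ and the images of all marked points are at distance at least $3d'$ from the tip.
\end{itemize}
Going clockwise from $V$, we meet $g(y_n)$ and then one of the isolated points $g(y_{n+1}),\dots,g(W)$. So, for small $d'$, all image points other than $g(y_n)$ are at distance at least $2d'$ from both ends of the free arc.

We apply \eqref{declow} to the $n$-th sample alone, and then Lemma~\ref{pos} with $d'$ in place of $d$. On the good event, $f\circ g$ maps our points to a regular configuration of level $n-1$. Indeed, $f$ changes distances along $\Lambda$ by bounded factors. Each of the two arcs between $g(y_n)$ and its neighbors contains a piece of $\Lambda$ of length bounded below. Hyperbolic distances between interior points can only increase. By induction and conformal covariance,
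\[
\Lc_n(\Ub)\gtrsim\Eb\Big[\one_E\,Q(g(v),\dots,g(y_{n-1}))\,Q(V,g(y_n))\prod_u|g'(u)|^{b(u)}\Big],
\]
where the product is over the marked points of $M$. All distances on the circle are bounded, so the right side is $\gtrsim\Eb[\one_EM_\tau]=M_0\Pb^*(E)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Assume $z_1=0$, and apply \eqref{declow} with $e^{4\tau}=1/(100\eps)$. By Koebe's theorem, the images of the interior points under $g=g_\tau$ are well separated. By Lemma~\ref{tilt}(ii), the event $E=\{Y_\tau\le C\}$ has $\Pb^*$-probability at least $1/2$ for a large constant $C$. On $E$, the image configuration is regular of level $p$. The covariance factors at the interior points are of order $\eps^{\eta_1-\sum_j\alpha_j}$. By Lemma~\ref{low},
\begin{align*}
\Zc&\gtrsim\eps^{\eta_1-\sum_j\alpha_j}\,\Eb\Big[\one_E\,Q(V,g(y_1),\dots,g(y_p))\prod_{u\ne x_1}|g'(u)|^{b(u)}\Big]\\
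&\gtrsim\eps^{\eta_1-\sum_j\alpha_j}\,e^{-4\Delta\tau}M_0\,\Pb^*(E).
\end{align*}
Since $\Delta=\xi-\eta_1$, this is the required bound.
\end{proof}

\section{Some further remarks}
Theorem~\ref{main} is an up-to-constants estimate. We have not shown that the ratio of the two sides of \eqref{mainest} converges, and we have no exact series like that of \cite{Q} for several samples. For $p\ge2$ and moments of order $\lambda_j>h$, we have proved only the lower bound; the corresponding exponents are nevertheless obtained, by using a sample in place of the moment.

Uniqueness of restriction measures enters the proof of Theorem~\ref{main} only through Proposition~\ref{cap}. In particular, the preprint \cite{X} is needed only when $\kappa<8/3$ and some $\alpha_j<\eta(\beta_j)$. Theorem~\ref{soup} does not depend on it.

For $\kappa=8/3$, Wu \cite{Wu} lowers $\alpha$ by adding a Poisson process of loops around $z$. As explained in \cite{Q}, this method does not extend to other values of $\kappa$. Proposition~\ref{cap} is a substitute that works for all $\kappa\in(0,4]$.

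\end{document}
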